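\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{{\mathbb R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[A short proof of Poincar\'e-Einstein rigidity]{A short proof of rigidity for Poincar\'e-Einstein manifolds with Euclidean conformal infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In this paper, we give a short proof of the rigidity theorem of Lee and Wang for Poincar\'e-Einstein manifolds with conformal infinity $\R^n$. The main step is one integration by parts in the Laplacian comparison theorem. The argument covers all $n\ge3$ and all adapted compactifications with parameter $\gamma>1$, and it needs no decay of the curvature.
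\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main theorems}

Let $\overline X^{n+1}$ be a connected smooth manifold with interior $X$ and possibly non-compact boundary $\partial X$. A \emph{boundary defining function} is a function $\rho$ that is positive in $X$ and satisfies $\rho=0$, $d\rho\ne0$ on $\partial X$. A complete metric $g_+$ on $X$ is \emph{Poincar\'e-Einstein} if
$$Ric_{g_+}=-ng_+$$
and $g=\rho^2g_+$ extends to a metric on $\overline X$ for some such $\rho$. The conformal class that $g$ induces on $\partial X$ is the \emph{conformal infinity}. Our model is the hyperbolic upper half-space, where $\rho$ is the height function, $g$ is flat, and the boundary is the Euclidean space $(\R^n,g_0)$.

Let $s=\frac n2+\gamma$ with $\gamma>0$. Following Case and Chang \cite{CC}, we call $\rho$ \emph{adapted} with parameter $\gamma$ if
\begin{equation}\label{eq:adapted}
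\begin{cases}
-\Delta_+\rho^{n-s}=s(n-s)\rho^{n-s} & \text{when } s\ne n,\\
-\Delta_+\log\rho=n & \text{when } s=n.
\end{cases}
\end{equation}
The case $\gamma=\frac n2$ gives the Fefferman-Graham compactification \cite{FG}.

Lee and Wang \cite[Theorems 1.1 and 1.2]{LW} considered adapted compactifications with boundary $(\R^n,g_0)$, for $n\ge3$ and $\gamma>\max(\frac n2-1,1)$. They proved that $(\overline X,g)$ is the flat half-space provided that
$$R_g\ge0\qquad\text{and}\qquad |Rm_g|\le C(n,\gamma)\,\mathrm{dist}(\cdot,o)^{-2},$$
where $o\in\partial X$ and $C(n,\gamma)$ is small. We prove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $\gamma>1$. Let $(X^{n+1},g_+)$ be a complete Poincar\'e-Einstein manifold with $\partial X=\R^n$. Let $\rho\in C^2(\overline X)$ be an adapted boundary defining function with parameter $\gamma$, such that $g=\rho^2g_+$ is a $C^2$ metric on $\overline X$ inducing $g_0$ on $\partial X$.

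If $R_g\ge0$, then $(\overline X,g)$ is isometric to the closed Euclidean half-space, with $\rho$ as the height function. In particular, $(X,g_+)$ is the upper half-space model of $\mathbb H^{n+1}$.
\end{theorem}

This contains both theorems of \cite{LW}. In the first, $\gamma=\frac n2$ and $\rho,g$ are of class $C^3$. In the second, $\rho\in C^3(\overline X)$ and $x^2g_+$ is smooth for a smooth defining function $x$, so that $g=(\rho/x)^2x^2g_+$ is of class $C^2$.

If one asks only about $g_+$, the same proof works without an adapted defining function.

\begin{theorem}\label{thm:general}
Let $n\ge3$. A complete Poincar\'e-Einstein manifold $(X^{n+1},g_+)$ with a smooth compactification and conformal infinity $(\R^n,[g_0])$ is isometric to $\mathbb H^{n+1}$.
\end{theorem}

\subsection{Related results and method of proof}

For the round sphere as conformal infinity, rigidity was obtained under additional hypotheses by Qing \cite{Qi} and Shi and Tian \cite{ST}, and in general by Dutta and Javaheri \cite{DJ} and Li, Qing and Shi \cite{LQS}. The last two papers use the renormalized distance $u=\mathrm{dist}_{g_+}(p,\cdot)+\log\rho$ to build a test function for the Yamabe quotient of the boundary, and compare the result with the Bishop-Gromov inequality.

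For the boundary $\R^n$, the proof in \cite{LW} is different: it derives differential inequalities for integrals of powers of the curvature over the level sets of $\rho$. Chang and Ge adapted the method of \cite{DJ, LQS} to $\R^n$ under curvature and injectivity radius assumptions, for $n=3$, $\gamma=\frac12$ in \cite{CG1} and for $n\ge4$, $\gamma=\frac32$ in \cite{CG2}. Recently Loren \cite{Lo} and Mazurowski, Wang, Yao and Zhou \cite{MWYZ} removed those assumptions for $n=3$, thus proving Theorem \ref{thm:general} in that dimension. The authors of \cite{MWYZ} credit the argument to an AI system, and report that Chang and Ge have also removed the assumptions.

The closest work to ours is \cite{MWYZ}. We take the overall strategy from \cite{DJ, LQS, CG1}. As in \cite{MWYZ}, we use the Laplacian comparison theorem in its distributional form and integrate over solid regions. The proof in \cite{MWYZ} has two long steps. First, the geodesic equation is analyzed near $\partial X$ to show that $u$ is Lipschitz up to the boundary. Second, this bound and the expansion of the metric are used to pass to a differential inequality on $\partial X$, which then yields an energy inequality.

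Our observation is that both steps can be omitted. Since the distance function $r$ has unit gradient, we have $2\langle dr,du\rangle_+\ge|du|_+^2$. So testing the Laplacian comparison against $e^{-(n-2)r}$ produces the Dirichlet energy directly, with the sharp constant (Proposition \ref{prop:energy}). Only a pointwise boundary limit of $u$ is needed, and it exists by monotonicity. We use no estimate on geodesics, no equation on the boundary, and no expansion of the metric.

Theorem \ref{thm:main} also requires us to identify $\rho$. We do this for all $\gamma>1$ at once by the mean value inequality. A related step for scalar-flat compactifications, based on the Liouville theorem for harmonic functions, appears in \cite{CG1}.

\subsection{Organization of the paper}

Section 2 contains the identities for $\rho$ and the three classical theorems that we quote. Section 3 gives a volume estimate and a gradient estimate for the boundary values of $u$. Theorem \ref{thm:main} is proved in Section 4. In Section 5 we prove Theorem \ref{thm:general} and show that the condition $R_g\ge0$ in Theorem \ref{thm:main} cannot be dropped.

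\section{Preliminaries}

In Sections 2 to 4 we assume the hypotheses of Theorem \ref{thm:main}. The subscript $+$ refers to $g_+$, the subscript $0$ on $\nabla$ and $\Delta$ refers to a Euclidean metric, and unmarked norms, derivatives and curvatures refer to $g$. By elliptic regularity, $g_+$ and $\rho$ are smooth in $X$ in harmonic coordinates. We write $\omega_n$ for the volume of the unit sphere $\mathbb S^n$, and
$$a=\frac{n-2}2,\qquad q=\frac{2n}{n-2},\qquad t=-\log\rho.$$

\subsection{Adapted boundary defining function}

The following facts are known (see \cite{CC, CGJQ}). We include the proof.

\begin{lemma}\label{lem:adapted}
Let $P=\rho^{-2}(1-|d\rho|^2)$. Then in $X$,
\begin{gather}
|dt|_+^2=1-\rho^2P,\qquad \Delta_+t=n+(s-n)\rho^2P,\qquad \Delta\rho=-s\rho P,\label{eq:t}\\
Ric=-(n-1)\rho^{-1}\nabla^2\rho+(s-n)Pg,\qquad R=n(2\gamma-1)P.\label{eq:ric}
\end{gather}
Moreover, $P$ extends continuously to $\overline X$ and vanishes on $\partial X$.
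\end{lemma}

\begin{proof}
The first identity is the definition of $P$, and the second is \eqref{eq:adapted} written in terms of $t$. The third follows from $\Delta_+t=n|d\rho|^2-\rho\Delta\rho$. Substituting it in the conformal change formula
\begin{equation}\label{eq:conf}
-n\rho^{-2}g=Ric+(n-1)\rho^{-1}\nabla^2\rho+\big(\rho^{-1}\Delta\rho-n\rho^{-2}|d\rho|^2\big)g
\end{equation}
and taking the trace, we get \eqref{eq:ric}.

Since $g$ is $C^2$, \eqref{eq:ric} shows that $P$ and $\rho^{-1}\nabla^2\rho$ extend continuously to $\overline X$. Hence $|d\rho|=1$ and $\nabla^2\rho=0$ on $\partial X$, so $\partial X$ is totally geodesic. Put $\nu=\nabla\rho/|d\rho|$. Along the gradient lines of $\rho$ we have $\frac{d}{d\rho}(\rho^2P)=-2\nabla^2\rho(\nu,\nu)$. By l'H\^opital's rule, $\rho^{-1}\nabla^2\rho(\nu,\nu)=-P$ on $\partial X$, and so $Ric(\nu,\nu)=(s-1)P$ there. As $g_0$ is flat, the Gauss equation gives
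$$0=R-2Ric(\nu,\nu)=2(n-1)(\gamma-1)P\quad\text{on }\partial X.\qedhere$$
\end{proof}

Since $R\ge0$, we have $P\ge0$. Thus, as $\rho\to0$, uniformly near each compact subset of $\partial X$,
\begin{equation}\label{eq:asymp}
1-o(\rho^2)\le|dt|_+^2\le1,\qquad \Delta_+t=n+o(\rho^2),
\end{equation}
and the bound $|dt|_+\le1$ holds on all of $X$.

\subsection{Comparison theorems and the Sobolev inequality}

Fix $p\in X$ and let $r=\mathrm{dist}_{g_+}(p,\cdot)$. Since $g_+$ is complete with $Ric_{g_+}=-ng_+$, the first two results below apply to it.

\smallskip
\emph{Laplacian comparison} \cite[Chapter 4]{Li}. For every Lipschitz function $\varphi\ge0$ with compact support in $X\setminus\{p\}$,
$$-\int_X\langle dr,d\varphi\rangle_+\,dV_+\le\int_X n\coth r\;\varphi\,dV_+.$$

\emph{Bishop-Gromov comparison} \cite[Chapter III]{Ch}. Write the volume of the ball $\{r\le T\}$ as $\int_0^TA(\tau)\,d\tau$ using polar coordinates. Then $A(\tau)/(\omega_n\sinh^n\tau)$ is non-increasing, with a limit $\theta\le1$ as $\tau\to\infty$. If $\theta=1$, then $(X,g_+)$ is isometric to $\mathbb H^{n+1}$.

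\smallskip
\emph{Sharp Sobolev inequality} \cite{Au, Ta}, \cite[Theorem 8.3]{LL}. If $\phi\in L^q(\R^n)$ and $\nabla_0\phi\in L^2(\R^n)$, then
$$\frac{n(n-2)}4\,\omega_n^{2/n}\Big(\int_{\R^n}|\phi|^q\,dx\Big)^{2/q}\le\int_{\R^n}|\nabla_0\phi|^2\,dx.$$
Equality holds only for the multiples of $(\lambda^2+|x-x_0|^2)^{-a}$, where $\lambda>0$ and $x_0\in\R^n$.

\smallskip
We will also use the following two integrals, which come from stereographic and central projection respectively:
\begin{equation}\label{eq:integrals}
\int_{\R^n}\frac{dx}{(1+|x|^2)^{n}}=\frac{\omega_n}{2^n},\qquad
\int_{\R^n}\frac{dx}{(1+|x|^2)^{\frac{n+1}2}}=\frac{\omega_n}{2}.
\end{equation}

\section{Estimates on the level sets}

We study the functions
$$u=r-t,\qquad f=e^{-au}.$$
Since $|dt|_+\le1$, we have $t\le t(p)+r$, that is,
\begin{equation}\label{eq:lower}
u\ge\log\rho(p)\quad\text{in }X.
\end{equation}

\subsection{Boundary values and volume}

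Let $K\subset\R^n$ be a closed ball. For small $\epsilon>0$, the flow of $\nabla\rho/|d\rho|^2$ starting from $K$ gives $C^1$ coordinates $(x,\rho)$ on a collar $N=K\times(0,\epsilon]$ with $p\notin N$. In these coordinates,
\begin{equation}\label{eq:collar}
g=\frac{d\rho^2}{|d\rho|^2}+g_\rho,\qquad g_\rho=(1+o(1))g_0,\qquad \rho^n\,dV_+=(1+o(1))\,dx\,dt.
\end{equation}
Here and below, $o(1)$ is bounded on $N$ and tends to zero uniformly as $\rho\to0$. Constants $C$ may depend on $N$.

Fix a smooth non-increasing function $\chi$ on $\R$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$, and put $\chi_T=\chi(r-T)$.

\begin{lemma}\label{lem:limit}
The function $u$ is bounded on $N$, and $u_0(x)=\lim_{\rho\to0}u(x,\rho)$ exists for every $x\in K$. If $F$ is bounded and continuous on $N$ and $F(x,\rho)\to F_0(x)$ for every $x\in K$, then
\begin{equation}\label{eq:average}
\lim_{T\to\infty}\frac1T\int_N\chi_T\,F\,\rho^n\,dV_+=\int_KF_0\,dx.
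\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:asymp}, $|\partial_t|_+=|dt|_+^{-1}\le1+Ce^{-2t}$. Since $r$ is $1$-Lipschitz, $u+Ce^{-2t}$ is non-increasing in $t$. Together with \eqref{eq:lower}, this proves the first assertion.

As $r-t$ is bounded on $N$, we have $\chi_T=1$ for $t\le T-C$ and $\chi_T=0$ for $t\ge T+C$. So, up to an error $O(1/T)$, the expression in \eqref{eq:average} is the mean over $-\log\epsilon\le t\le T$ of $\int_K(1+o(1))F\,dx$. This integral tends to $\int_KF_0\,dx$ as $t\to\infty$, by dominated convergence.
\end{proof}

The flow lines do not depend on $K$. Hence $u_0$ and $f_0=e^{-au_0}>0$ are defined and locally bounded on all of $\R^n$.

\begin{corollary}\label{cor:volume}
Let $U\ge0$ be continuous on $X$ and bounded on each collar, with $U(x,\rho)\to U_0(x)$ for every $x\in\R^n$. Then
\begin{equation}\label{eq:fatou}
\int_{\R^n}U_0\,e^{-nu_0}\,dx\le\liminf_{T\to\infty}\frac1T\int_{\{r\le T\}}Ue^{-nr}\,dV_+.
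\end{equation}
In particular,
\begin{equation}\label{eq:volume}
V:=\int_{\R^n}f_0^q\,dx\le2^{-n}\omega_n\theta.
\end{equation}
\end{corollary}

\begin{proof}
Apply \eqref{eq:average} to $F=Ue^{-nu}$, for which $F\rho^n=Ue^{-nr}$, and let $K$ exhaust $\R^n$. For \eqref{eq:volume}, take $U=1$ and note that $f_0^q=e^{-nu_0}$ and $e^{-n\tau}A(\tau)\to2^{-n}\omega_n\theta$.
\end{proof}

\subsection{$L^2$-gradient estimate}

The next proposition is the main step.

\begin{proposition}\label{prop:energy}
We have $\nabla_0f_0\in L^2(\R^n)$ and
$$\int_{\R^n}|\nabla_0f_0|^2\,dx\le n(n-2)V.$$
\end{proposition}

\begin{proof}
Let $\eta\in C_c^\infty(\R^n)$ be supported in the interior of $K$. Extend $\eta$ to $N$ by multiplying it by a cutoff function of $\rho$ that equals $1$ near $0$ and vanishes near $\epsilon$.

Almost everywhere we have $|dr|_+=1$ and $|dr-du|_+=|dt|_+\le1$. Therefore
\begin{equation}\label{eq:eikonal}
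2\langle dr,du\rangle_+\ge|du|_+^2.
\end{equation}
By the Laplacian comparison and \eqref{eq:asymp}, in the weak sense on $N$,
\begin{equation}\label{eq:laplace}
\Delta_+u\le n(\coth r-1)+o(\rho^2)=\rho^2\big(2ne^{-2u}+o(1)\big).
\end{equation}
We test \eqref{eq:laplace} against the compactly supported Lipschitz function
$$\varphi=a\,\chi_T\,\eta^2e^{-2ar}.$$
Using $\chi'\le0$ and \eqref{eq:eikonal}, and then completing the square, we find
\begin{align*}
-\langle du,d\varphi\rangle_+
&=ae^{-2ar}\Big[\big(2a\chi_T-\chi'(r-T)\big)\eta^2\langle dr,du\rangle_+-2\chi_T\,\eta\langle d\eta,du\rangle_+\Big]\\
&\ge\chi_T\,e^{-2ar}\Big[|d\eta-a\eta\,du|_+^2-|d\eta|_+^2\Big]\\
&=\chi_T\,\rho^n\Big[|d(\eta f)|^2-f^2|d\eta|^2\Big].
\end{align*}
The last line uses $e^{-2ar}=\rho^{n-2}f^2$ and $|\cdot|_+=\rho|\cdot|$ on $1$-forms. Since $2na=n(n-2)$ and $f^2e^{-2u}=f^q$, we obtain
\begin{multline}\label{eq:tested}
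\int_N\chi_T\,|d(\eta f)|^2\rho^n\,dV_+\\
\le\int_N\chi_T\Big[n(n-2)\eta^2f^q+f^2|d\eta|^2+o(1)\Big]\rho^n\,dV_+.
\end{multline}

Let $E(t)=\int_K|\nabla_0(\eta f)|^2\,dx$ be the Euclidean energy of $\eta f$ on the level set $\rho=e^{-t}$. By \eqref{eq:collar}, the left side of \eqref{eq:tested} is at least $\int_{-\log\epsilon}^{T-C}(1+o(1))E(t)\,dt$. Divide \eqref{eq:tested} by $T$, let $T\to\infty$, and use \eqref{eq:average} on the right. This gives
$$\liminf_{t\to\infty}E(t)\le\int_{\R^n}\Big[n(n-2)\eta^2f_0^q+f_0^2|\nabla_0\eta|^2\Big]dx.$$
The restrictions of $\eta f$ to the level sets converge to $\eta f_0$ in $L^2(\R^n)$. By lower semicontinuity of the energy, $\eta f_0\in H^1(\R^n)$ and
$$\int_{\R^n}|\nabla_0(\eta f_0)|^2\,dx\le\int_{\R^n}\Big[n(n-2)\eta^2f_0^q+f_0^2|\nabla_0\eta|^2\Big]dx.$$

Finally, take $\eta(x)=\zeta(x/k)$, where $\zeta\in C_c^\infty(\R^n)$, $0\le\zeta\le1$, and $\zeta=1$ on the unit ball. By H\"older's inequality,
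$$\int_{\{|x|<k\}}|\nabla_0f_0|^2\,dx\le n(n-2)V+\|\nabla_0\zeta\|_{L^n}^2\Big(\int_{\{|x|\ge k\}}f_0^q\,dx\Big)^{2/q}.$$
The last term tends to zero as $k\to\infty$, because $V<\infty$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Rigidity of the Einstein metric}

\begin{proposition}\label{prop:hyperbolic}
The manifold $(X,g_+)$ is isometric to $\mathbb H^{n+1}$. Moreover, there are $\lambda>0$ and $x_0\in\R^n$ such that
\begin{equation}\label{eq:bubble}
e^{u_0(x)}=\frac{\lambda^2+|x-x_0|^2}{\lambda}\quad\text{for almost every }x.
\end{equation}
\end{proposition}

\begin{proof}
The Sobolev inequality and Proposition \ref{prop:energy} give
$$\frac{n(n-2)}4\,\omega_n^{2/n}\,V^{1-2/n}\le\int_{\R^n}|\nabla_0f_0|^2\,dx\le n(n-2)V.$$
As $V>0$, it follows that $V\ge2^{-n}\omega_n$. Comparing with \eqref{eq:volume}, we see that $\theta=1$ and $V=2^{-n}\omega_n$. Hence $g_+$ is the hyperbolic metric, and both inequalities above are equalities. So $f_0$ is a Sobolev extremal, which gives \eqref{eq:bubble} up to a constant factor. That factor is $1$, by the value of $V$ and \eqref{eq:integrals}.
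\end{proof}

\subsection{Flatness of the compactified metric}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $R\equiv0$. Identify $X$ with the Poincar\'e ball centered at $p$, so that $g_+=(1+\cosh r)^2|dz|^2$. Then
$$g=U^{\frac4{n-1}}|dz|^2,\qquad U=\big(\rho\,(1+\cosh r)\big)^{\frac{n-1}2},$$
and
$$-\Delta_0U=\frac{n-1}{4n}\,R\,U^{\frac{n+3}{n-1}}\ge0.$$
Thus the mean $M(\tau)$ of $U$ over the sphere $\{r=\tau\}$ is non-increasing, and it is constant only if $R\equiv0$. Its initial value is $M(0)=(2\rho(p))^{\frac{n-1}2}$.

We apply \eqref{eq:fatou} to $U$, whose boundary value is $U_0=(e^{u_0}/2)^{\frac{n-1}2}$. The right side of \eqref{eq:fatou} equals $2^{-n}\omega_nM(\infty)$. By \eqref{eq:bubble} and \eqref{eq:integrals}, the left side equals
$$2^{-\frac{n-1}2}\int_{\R^n}\Big(\frac{\lambda}{\lambda^2+|x-x_0|^2}\Big)^{\frac{n+1}2}dx=2^{-n}\omega_n\,(2\lambda)^{\frac{n-1}2}.$$
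Now \eqref{eq:lower} and \eqref{eq:bubble} imply $\lambda\ge\rho(p)$. Hence $M(\infty)\ge(2\lambda)^{\frac{n-1}2}\ge M(0)$, and therefore $R\equiv0$.

Lemma \ref{lem:adapted} now gives $|d\rho|=1$, $\Delta\rho=0$ and
$$Ric(\nabla\rho,\nabla\rho)=-(n-1)\rho^{-1}\nabla^2\rho(\nabla\rho,\nabla\rho)=0.$$
By Bochner's formula, $\nabla\rho$ is parallel. Its flow from $\partial X$ exists for all positive times, because $g_+$ is complete and $\nabla\rho$ has $g_+$-length $1/\rho$. This flow defines an injective map $\Phi:\R^n\times[0,\infty)\to\overline X$ with $\Phi^*g=g_0+d\rho^2$. On the open half-space, $\Phi$ is a local isometry from the complete metric $\rho^{-2}(g_0+d\rho^2)$ to the connected manifold $(X,g_+)$, so it is onto $X$. It is the identity on the boundary, and hence it is the required isometry.
\end{proof}

\section{The role of the scalar curvature assumption}

\subsection{Rigidity without an adapted defining function}

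\begin{proof}[Proof of Theorem \ref{thm:general}]
Section 3 and Proposition \ref{prop:hyperbolic} use $\rho$ only on collars. There they require only that $g$ induce $g_0$, that \eqref{eq:asymp} hold, and that $u$ be bounded below. We check these conditions for the geodesic defining function. This is the smooth defining function $\rho$, uniquely determined near $\partial X$, for which $g=\rho^2g_+$ induces $g_0$ and $|d\rho|=1$. It is obtained locally by solving a non-characteristic first-order equation \cite[Lemma 5.2]{GL}.

From \eqref{eq:conf} we get $\Delta\rho=-\frac1{2n}\rho R$, $Ric(\nabla\rho,\nabla\rho)=\frac1{2n}R$ and $\nabla^2\rho=O(\rho)$. The Gauss equation then gives $R=0$ on $\partial X$. Hence $|dt|_+=1$ and $\Delta_+t=n-\rho\Delta\rho=n+o(\rho^2)$, which is \eqref{eq:asymp}.

Given a thin collar $N$, there is $c>0$ such that every path from a point $z\in N$ to $p$ begins with an arc of $g$-length $c$ on which $|d\rho|=1$. At $g$-arclength $\ell$ along this arc we have $\rho\le\rho(z)+\ell$. Therefore
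$$r(z)\ge\int_0^c\frac{d\ell}{\rho(z)+\ell}\ge\log\frac c{\rho(z)},$$
so $u\ge\log c$ on $N$. Proposition \ref{prop:hyperbolic} now applies.
\end{proof}

\subsection{Non-flat adapted compactifications}

On the half-space with $g_+=y^{-2}(dy^2+g_0)$, let
$$\rho=y\,(1+y^{2\gamma})^{\frac1{n-s}}\quad\text{if }s\ne n,\qquad\qquad \rho=y\,e^{y^n}\quad\text{if }s=n.$$
These functions solve \eqref{eq:adapted}, and for $\gamma>1$ they satisfy every hypothesis of Theorem \ref{thm:main} other than $R_g\ge0$. Since $|d\rho|\not\equiv1$, the metric $g$ is not flat, by \eqref{eq:ric}. So the sign condition is needed to determine $g$, although it is not needed to determine $g_+$.

\begin{thebibliography}{MWYZ}

\bibitem[Au]{Au} T. Aubin,
Probl\`emes isop\'erim\'etriques et espaces de Sobolev,
J. Differential Geom. 11 (1976), 573--598.

\bibitem[CC]{CC} J. Case, S.-Y. A. Chang,
On fractional GJMS operators,
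Comm. Pure Appl. Math. 69 (2016), 1017--1061.

\bibitem[CG1]{CG1} S.-Y. A. Chang, Y. Ge,
On the problem of filling by a Poincar\'e-Einstein metric in dimension 4,
arXiv:2509.18430.

\bibitem[CG2]{CG2} S.-Y. A. Chang, Y. Ge,
A rigidity theorem on conformally compact Einstein manifolds in high dimensions,
arXiv:2601.21441.

\bibitem[CGJQ]{CGJQ} S.-Y. A. Chang, Y. Ge, X. Jin, J. Qing,
Perturbation compactness and uniqueness for a class of conformally compact Einstein manifolds,
Adv. Nonlinear Stud. 24 (2024), 247--278.

\bibitem[Ch]{Ch} I. Chavel,
Riemannian Geometry: A Modern Introduction, 2nd ed.,
Cambridge University Press, 2006.

\bibitem[DJ]{DJ} S. Dutta, M. Javaheri,
Rigidity of conformally compact manifolds with the round sphere as the conformal infinity,
Adv. Math. 224 (2010), 525--538.

\bibitem[FG]{FG} C. Fefferman, C. R. Graham,
$Q$-curvature and Poincar\'e metrics,
Math. Res. Lett. 9 (2002), 139--151.

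\bibitem[GL]{GL} C. R. Graham, J. M. Lee,
Einstein metrics with prescribed conformal infinity on the ball,
Adv. Math. 87 (1991), 186--225.

\bibitem[Li]{Li} P. Li,
Geometric Analysis,
Cambridge University Press, 2012.

\bibitem[LL]{LL} E. H. Lieb, M. Loss,
Analysis, 2nd ed.,
Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

\bibitem[Lo]{Lo} J. Loren,
Sharp Yamabe bounds for spherical three-space forms via four-dimensional Poincar\'e-Einstein compactness,
arXiv:2610.18793.

\bibitem[LQS]{LQS} G. Li, J. Qing, Y. Shi,
Gap phenomena and curvature estimates for conformally compact Einstein manifolds,
Trans. Amer. Math. Soc. 369 (2017), 4385--4413.

\bibitem[LW]{LW} S. Lee, F. Wang,
Rigidity of Poincar\'e-Einstein manifolds with flat Euclidean conformal infinity,
arXiv:2503.06062.

\bibitem[MWYZ]{MWYZ} L. Mazurowski, T. Wang, X. Yao, X. Zhou,
A Poincar\'e-Einstein Liouville theorem and the Yamabe invariant of lens spaces,
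arXiv:2611.08957.

\bibitem[Qi]{Qi} J. Qing,
On the rigidity for conformally compact Einstein manifolds,
Int. Math. Res. Not. 2003, no. 21, 1141--1153.

\bibitem[ST]{ST} Y. Shi, G. Tian,
Rigidity of asymptotically hyperbolic manifolds,
Comm. Math. Phys. 259 (2005), 545--559.

\bibitem[Ta]{Ta} G. Talenti,
Best constant in Sobolev inequality,
Ann. Mat. Pura Appl. (4) 110 (1976), 353--372.

\end{thebibliography}

\end{document}
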